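\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pil}{\mu_{\lambda,T}}
\newcommand{\supp}{\mathrm{supp}}
\newenvironment{proof}{\par\noindent{\bf Proof}: }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Amenability of $C^*$-algebraic bundles\\ from the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Exel and Ng that the full and
reduced cross-sectional $C^*$-algebras of a $C^*$-algebraic bundle over a
locally compact group agree whenever the bundle has the approximation
property. The main step, an absorption principle for bundles which need
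not be saturated, is obtained from a single application of the
Cauchy--Schwarz inequality. The same estimate shows that these algebras
are nuclear if the unit fiber is nuclear.
\end{abstract}

\noindent{\small Mathematics Subject Classification: 46L55; 46L05}

\setcounter{section}{-1}
\section{Introduction}

A $C^*$-algebraic bundle (or Fell bundle) $\B$ over a locally compact
group $G$ has a full cross-sectional algebra $C^*(\B)$ and a reduced one,
$C^*_r(\B)$, which is the image of the reduced representation
$\lambda_\B$. Exel introduced an approximation property for bundles over
discrete groups in [3], and proved that it forces $\lambda_\B$ to be
injective. Exel and Ng extended this to all locally compact groups in
[6, 3.9]. Later work on their property includes [1], [10] and [2], where
several variants of it are shown to be equivalent.

The theorem has two halves. Let $T$ be a representation of $\B$ and let
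$\lambda$ be the left regular representation of $G$. The easy half says
that, under the approximation property, $T$ is a limit of compressions of
$T\otimes\lambda$. The other half is the \emph{absorption principle}
[6, 2.14], which says that $T\otimes\lambda$ always factors through
$C^*_r(\B)$. For saturated bundles this follows from a unitary equivalence
due to Fell [7, XI.13.9], and for discrete groups one can use a faithful
conditional expectation [5, \S18]. Neither is available in general. The
argument of [4] and [6] embeds an induced representation into
$T\otimes\lambda$, translates the embedding by the right regular
representation, and applies a density theorem for sections of Banach
bundles to see that the translates span. Ferraro [8] extends the principle
to representations induced from closed subgroups. Kaliszewski, Muhly, Quigg
and Williams [11, \S4.1] reach it, in the language of coactions, through an
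equivalence theorem for bundles over groupoids.

The purpose of this paper is to show that none of these constructions is
needed for the theorem. A matrix coefficient of $T\otimes\lambda$ between
suitable elementary tensors is a matrix coefficient of $T$ multiplied by a
function of compact support. By the Cauchy--Schwarz inequality, it is
therefore continuous for the norm of the Hilbert module on which
$\lambda_\B$ acts. The absorption principle follows in a few lines, with no
induced representations, intertwining operators, right translations,
coactions or density theorems for sections. The idea behind this is
classical for groups: it goes back to Godement's result [9] that square
integrable functions of positive type are coefficients of the regular
representation. For discrete $G$ our estimate amounts to the continuity of
the Fourier coefficients used in [3]. We do not know of an earlier use of
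it to prove absorption for bundles over locally compact groups.

Section 1 fixes the notation and constructs $\lambda_\B$. Section 2
contains the estimate and the absorption principle, and is the new part of
the paper. In Section 3 we deduce the theorem, using the compressions of
[3] and [6]. In Section 4 we treat amenable groups and nuclearity. No
result of [6] is assumed, and there are no saturation, separability or
unimodularity hypotheses.

\section{Notation and standard facts}

Let $G$ be a locally compact group with a left Haar measure and modular
function $\Delta$. Let $\B=(B_t)_{t\in G}$ be a $C^*$-algebraic bundle
over $G$ in the sense of [7, VIII.16.2]. The continuous cross-sections of
compact support form a $*$-algebra $C_c(\B)$, with
$$f*g(t)=\int_G f(s)g(s^{-1}t)\,ds,\qquad
f^*(t)=\Delta(t)^{-1}f(t^{-1})^* .$$
By definition, $C^*(\B)$ is the enveloping $C^*$-algebra of the
$L^1$-completion of $C_c(\B)$. We use the same letter for a section and
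for its image in $C^*(\B)$; these images are dense. For $b\in B_s$ and
$g\in C_c(\B)$ we put $(b\cdot g)(t)=bg(s^{-1}t)$. All inner products are
linear in the second variable.

A \emph{representation} of $\B$ on a Hilbert space $\HH$ is a strongly
continuous map $b\mapsto T_b\in\mathcal L(\HH)$ which is linear on fibers
and preserves products and adjoints. It satisfies $\|T_b\|\le\|b\|$. We
need only the basic correspondence of [7, VIII.11--13]. Each $T$ has an
\emph{integrated form} $\mu_T$, the $*$-representation of $C^*(\B)$
determined by
$$\langle\eta,\mu_T(f)\xi\rangle=\int_G\langle\eta,T_{f(s)}\xi\rangle\,ds
\qquad(f\in C_c(\B);\ \xi,\eta\in\HH).$$
One has $T_b\mu_T(f)=\mu_T(b\cdot f)$, and every non-degenerate
$*$-representation of $C^*(\B)$ is an integrated form.

Let $(\lambda_sk)(t)=k(s^{-1}t)$ for $k\in L^2(G)$. If $T$ is a
representation of $\B$, then so is the map $T\otimes\lambda$ sending
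$b\in B_s$ to the operator $T_b\otimes\lambda_s$ on
$\HH\otimes L^2(G)=L^2(G;\HH)$. As in [6], its integrated form is denoted
by $\pil$.

The Hilbert $B_e$-module $L^2_e(\B)$ is the completion of $C_c(\B)$ for
$$\langle f,g\rangle_e=\int_G f(t)^*g(t)\,dt=(f^**g)(e),\qquad
\|f\|_e=\|\langle f,f\rangle_e\|^{1/2}.$$
For every representation $T$, every $f\in C_c(\B)$ and every $\xi\in\HH$,
\begin{equation}\label{L2}
\int_G\|T_{f(s)}\xi\|^2\,ds=\langle\xi,T_{\langle f,f\rangle_e}\xi\rangle
\le\|f\|_e^2\,\|\xi\|^2 .
\end{equation}

The next lemma is needed only to define the reduced algebra.

\begin{lemma}
There is a unique $*$-homomorphism
$\lambda_\B:C^*(\B)\to\mathcal L(L^2_e(\B))$ with $\lambda_\B(f)g=f*g$ for
all $f,g\in C_c(\B)$.
\end{lemma}
\begin{proof}
Let $b,c$ be elements of the bundle, and let $d=(\|b\|^2-b^*b)^{1/2}$ in
the unitisation of $B_e$. Then $\|b\|^2c^*c-c^*b^*bc=(dc)^*(dc)\ge0$.
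By left invariance, it follows that $\|b\cdot g\|_e\le\|b\|\|g\|_e$ for
$g\in C_c(\B)$. Fubini's theorem now gives, for $h\in C_c(\B)$,
$$\|\langle h,f*g\rangle_e\|
=\Big\|\int_G\langle h,f(s)\cdot g\rangle_e\,ds\Big\|
\le\|f\|_1\|g\|_e\|h\|_e .$$
Taking $h=f*g$, we get $\|f*g\|_e\le\|f\|_1\|g\|_e$. Also
$\langle f*h,g\rangle_e=(h^**f^**g)(e)=\langle h,f^**g\rangle_e$. So left
convolution is an $L^1$-contractive $*$-homomorphism from $C_c(\B)$ to
$\mathcal L(L^2_e(\B))$, and it extends uniquely to $C^*(\B)$.
\end{proof}

\begin{definition}[{[6, 2.7]}]
We put $C^*_r(\B)=\lambda_\B(C^*(\B))$, and call $\B$ \emph{amenable} if
$\lambda_\B$ is injective.
\end{definition}

In recent papers such as [2], this is called the weak containment property.

\section{The kernel of the reduced representation}

In this section $T$ is any representation of any bundle $\B$.

\begin{lemma}\label{CS}
Given $\xi,\eta\in\HH$ and $k,l\in C_c(G)$, there is a constant $C$ such
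that
$$|\langle\eta\otimes l,\ \pil(f)(\xi\otimes k)\rangle|\le C\,\|f\|_e
\qquad\mbox{for all } f\in C_c(\B).$$
\end{lemma}
\begin{proof}
The function $u(s)=\langle l,\lambda_sk\rangle$ is continuous and vanishes
outside the compact set $\supp(l)\,\supp(k)^{-1}$. Hence $u\in L^2(G)$. By
the Cauchy--Schwarz inequality and (\ref{L2}), the left hand side is
$$\Big|\int_G u(s)\langle\eta,T_{f(s)}\xi\rangle\,ds\Big|
\le\|u\|_2\,\|\eta\|\,\|\xi\|\,\|f\|_e .$$
\end{proof}

\begin{theorem}[Absorption]\label{abs}
If $x\in C^*(\B)$ and $\lambda_\B(x)=0$, then $\pil(x)=0$.
\end{theorem}
\begin{proof}
Choose $f_n\in C_c(\B)$ converging to $x$, and let $g\in C_c(\B)$. Then
$f_n*g\to xg$ in $C^*(\B)$, while
$$\|f_n*g\|_e\le\|\lambda_\B(f_n)\|\,\|g\|_e\longrightarrow0 .$$
Lemma \ref{CS}, applied to $f_n*g$, gives
$\langle\eta\otimes l,\pil(xg)(\xi\otimes k)\rangle=0$ for all
$\xi,\eta\in\HH$ and $k,l\in C_c(G)$. Thus $\pil(xg)=0$. Letting $g$ tend
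to $x^*$, we obtain $\pil(xx^*)=0$, and so $\pil(x)=0$.
\end{proof}

\begin{remark}
Theorem \ref{abs} says that $\pil$ factors through $C^*_r(\B)$, so that
$\|\pil(x)\|\le\|\lambda_\B(x)\|$. Although we shall not need it, equality
holds when $T$ is faithful on $B_e$, as in {\rm[6, 2.15]}. Indeed, put
$\zeta_{g,\xi}(t)=T_{g(t)}\xi$. In this case
$\|g\|_e=\sup_{\|\xi\|\le1}\|\zeta_{g,\xi}\|_2$ by {\rm(\ref{L2})}. Since
$\pil(f)\zeta_{g,\xi}=\zeta_{f*g,\xi}$, we get
$\|f*g\|_e\le\|\pil(f)\|\|g\|_e$ for all $f,g\in C_c(\B)$.
\end{remark}

\section{Bundles with the approximation property}

For $\alpha,\beta\in C_c(G;B_e)$ and $b\in B_s$, put
$$\|\alpha\|=\Big\|\int_G\alpha(t)^*\alpha(t)\,dt\Big\|^{1/2},\qquad
\Phi_{\alpha,\beta}(b)=\int_G\alpha(t)^*\,b\,\beta(s^{-1}t)\,dt\ \in B_s .$$

\begin{definition}[{[6, 3.6]}]\label{AP}
The bundle $\B$ has the \emph{approximation property} if there are $M>0$
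and nets $(\alpha_i)$, $(\beta_i)$ in $C_c(G;B_e)$ such that
\begin{enumerate}
\item[i.] $\|\alpha_i\|\|\beta_i\|\le M$ for all $i$;
\item[ii.] for each $f\in C_c(\B)$, the numbers
$\varepsilon_i(f)=\sup_{s\in G}\|\Phi_{\alpha_i,\beta_i}(f(s))-f(s)\|$
tend to $0$.
\end{enumerate}
\end{definition}

Given a representation $T$, define $V_\alpha:\HH\to L^2(G;\HH)$ by
$(V_\alpha\xi)(t)=T_{\alpha(t)}\xi$, as in [6, \S3]. The computation in
(\ref{L2}) shows that $\|V_\alpha\|\le\|\alpha\|$.

\begin{lemma}\label{compress}
For nets as in Definition \ref{AP} and any $f\in C_c(\B)$, the operators
$V_{\alpha_i}^*\pil(f)V_{\beta_i}$ converge in norm to $\mu_T(f)$.
\end{lemma}
\begin{proof}
For $b\in B_s$ and $\xi,\eta\in\HH$ we have
$$\langle V_\alpha\eta,(T_b\otimes\lambda_s)V_\beta\xi\rangle
=\int_G\langle T_{\alpha(t)}\eta,T_bT_{\beta(s^{-1}t)}\xi\rangle\,dt
=\langle\eta,T_{\Phi_{\alpha,\beta}(b)}\xi\rangle .$$
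Put $b=f(s)$, subtract $\langle\eta,T_{f(s)}\xi\rangle$ and integrate over
$s$. This shows that $\|V_{\alpha_i}^*\pil(f)V_{\beta_i}-\mu_T(f)\|$ is at
most $\varepsilon_i(f)$ times the Haar measure of $\supp(f)$.
\end{proof}

\begin{theorem}[Exel--Ng]\label{main}
Every $C^*$-algebraic bundle with the approximation property is amenable;
that is, $\lambda_\B:C^*(\B)\to C^*_r(\B)$ is an isomorphism.
\end{theorem}
\begin{proof}
Choose $T$ so that $\mu_T$ is faithful. Lemma \ref{compress} gives
$\|x\|=\|\mu_T(x)\|\le M\|\pil(x)\|$ for $x\in C_c(\B)$, and hence for all
$x\in C^*(\B)$. So $\pil$ is injective. By Theorem \ref{abs},
$\lambda_\B$ is injective too.
\end{proof}

\section{Two applications}

\noindent{\em I. Amenable groups.}
\par\medskip

The statement of [6, 3.9] includes the following case. We check it by the
construction of [6, 3.7(b)].

\begin{corollary}
If $G$ is amenable, then every $C^*$-algebraic bundle over $G$ has the
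approximation property, and is therefore amenable.
\end{corollary}
\begin{proof}
Since $G$ is amenable, there are functions $k_i\in C_c(G)$ with
$\|k_i\|_2=1$ such that $\langle k_i,\lambda_sk_i\rangle\to1$ uniformly on
compact sets (see [13, 7.3.8]). Let $(v_j)$ be an approximate unit of
positive contractions in $B_e$, and put
$\alpha_{ij}(t)=\beta_{ij}(t)=k_i(t)v_j$. Then $\|\alpha_{ij}\|\le1$ and
$$\Phi_{\alpha_{ij},\beta_{ij}}(b)
=\langle k_i,\lambda_sk_i\rangle\,v_jbv_j\qquad(b\in B_s).$$
The $C^*$-identity gives
$$\|v_jbv_j-b\|\le\|v_jb-b\|+\|bv_j-b\|
\le\|v_jbb^*-bb^*\|^{1/2}+\|b^*bv_j-b^*b\|^{1/2}.$$
If $f\in C_c(\B)$ and $b=f(s)$, then $bb^*$ and $b^*b$ stay in a compact
subset of $B_e$ as $s$ varies. So the right hand side tends to $0$
uniformly in $s$, and condition (ii) of Definition \ref{AP} holds.
\end{proof}

\noindent{\em II. Nuclearity.}
\par\medskip

The next result is [6, 4.4] for semi-direct product bundles, and is due to
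Abadie [1] in general. It follows by carrying a commuting $C^*$-algebra
through Sections 2 and 3. The only additional tool is the exterior tensor
product $E\otimes F$ of Hilbert modules over $C^*$-algebras $A$ and $D$.
This is a Hilbert module over $A\otimes_{\min}D$, on which
$\mathcal L(E)\otimes_{\min}\mathcal L(F)$ acts in the natural way
[12, Chapter 4].

\begin{theorem}
If $\B$ has the approximation property and $B_e$ is nuclear, then
$C^*(\B)=C^*_r(\B)$ is nuclear.
\end{theorem}
\begin{proof}
Let $D$ be a $C^*$-algebra. A faithful non-degenerate representation of
$C^*(\B)\otimes_{\max}D$ is given by commuting non-degenerate
representations $\mu_T$ of $C^*(\B)$ and $\sigma$ of $D$ on a Hilbert space
$\HH$. Since $T_b\mu_T(f)=\mu_T(b\cdot f)$, the operators $\sigma(d)$
commute with every $T_b$. Hence $\pil$ and $\sigma\otimes1$ commute, and
they define a representation $\Pi$ of $C^*(\B)\otimes_{\max}D$. Moreover
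$(\sigma(d)\otimes1)V_\beta=V_\beta\sigma(d)$.

Let $\mathcal A$ be the algebraic tensor product of $C_c(\B)$ and $D$, and
let $z=\sum_pf_p\otimes d_p\in\mathcal A$. By Lemma \ref{compress},
$$V_{\alpha_i}^*\Pi(z)V_{\beta_i}\longrightarrow
\sum_p\mu_T(f_p)\sigma(d_p).$$
So $\|z\|_{\max}\le M\|\Pi(z)\|$, and $\Pi$ is faithful.

Write $\|z\|_e$ for the norm of $z$ in the Hilbert module
$L^2_e(\B)\otimes D$, and put $Z(s)=\sum_pT_{f_p(s)}\sigma(d_p)$. As $B_e$
is nuclear, the representation $a\otimes d\mapsto T_a\sigma(d)$ is
contractive on $B_e\otimes_{\min}D$. Therefore
$$\int_G\|Z(s)\xi\|^2\,ds
=\sum_{p,q}\langle\xi,T_{\langle f_p,f_q\rangle_e}\sigma(d_p^*d_q)\xi\rangle
\le\|z\|_e^2\,\|\xi\|^2 .$$
With $k$, $l$ and $u$ as in the proof of Lemma \ref{CS}, it follows that
\begin{equation}\label{CS2}
|\langle\eta\otimes l,\Pi(z)(\xi\otimes k)\rangle|
=\Big|\int_Gu(s)\langle\eta,Z(s)\xi\rangle\,ds\Big|
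\le\|u\|_2\|\eta\|\|\xi\|\|z\|_e .
\end{equation}

Now let $x$ lie in the kernel of the quotient map
$C^*(\B)\otimes_{\max}D\to C^*(\B)\otimes_{\min}D$. Choose
$z_n\in\mathcal A$ converging to $x$, and let $w\in\mathcal A$. The algebra
$C^*(\B)\otimes_{\min}D$ acts on $L^2_e(\B)\otimes D$ through $\lambda_\B$
and left multiplication, so
$\|z_nw\|_e\le\|z_n\|_{\min}\|w\|_e\to0$. By (\ref{CS2}), $\Pi(xw)=0$.
Letting $w$ tend to $x^*$ gives $\Pi(xx^*)=0$, and so $x=0$. Thus $C^*(\B)$
is nuclear, and it equals $C^*_r(\B)$ by Theorem \ref{main}.
\end{proof}

\bigskip
\noindent{\bf References}
\par\medskip
\noindent[1] F. Abadie, Tensor products of Fell bundles over groups,
arXiv:funct-an/9712006 (expanded version).
\par\noindent[2] A. Buss and D. Ferraro, Characterizations of amenability
for noncommutative dynamical systems and Fell bundles, arXiv:2510.15581.
\par\noindent[3] R. Exel, Amenability for Fell bundles, J. Reine Angew.
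Math. 492 (1997), 41--73.
\par\noindent[4] R. Exel, A note on the representation theory of Fell
bundles, arXiv:math/9904013.
\par\noindent[5] R. Exel, {\it Partial dynamical systems, Fell bundles and
applications}, Amer. Math. Soc., 2017.
\par\noindent[6] R. Exel and C.-K. Ng, Approximation property of
$C^*$-algebraic bundles, Math. Proc. Cambridge Philos. Soc. 132 (2002),
509--522.
\par\noindent[7] J. M. G. Fell and R. S. Doran, {\it Representations of
$*$-algebras, locally compact groups, and Banach $*$-algebraic bundles},
vols. 1 and 2, Academic Press, 1988.
\par\noindent[8] D. Ferraro, Cross-sectional $C^*$-algebras associated to
subgroups, arXiv:2312.02370; see also Induction, absorption and weak
containment of $*$-representations of Banach $*$-algebraic bundles,
arXiv:2009.01064.
\par\noindent[9] R. Godement, Les fonctions de type positif et la th\'eorie
des groupes, Trans. Amer. Math. Soc. 63 (1948), 1--84.
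\par\noindent[10] W. He, Amenability, nuclearity and tensor products of
$C^*$-algebraic Fell bundles under the unified viewpoint of the Fell--Doran
induced representation theory, arXiv:2004.03887.
\par\noindent[11] S. Kaliszewski, P. S. Muhly, J. Quigg and D. P. Williams,
Fell bundles and imprimitivity theorems: towards a universal generalized
fixed point algebra, arXiv:1206.6739.
\par\noindent[12] E. C. Lance, {\it Hilbert $C^*$-modules}, Cambridge
University Press, 1995.
\par\noindent[13] G. K. Pedersen, {\it $C^*$-algebras and their automorphism
groups}, Academic Press, 1979.

\end{document}
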